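\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathbb F_2}

\title{Oriented Chromatic Number and Inversion Diameter\\ of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{oriented coloring} of an oriented graph is a proper coloring in which
all arcs between two color classes point the same way. Let $\chi_o(g)$ be the
largest number of colors required by an oriented graph of Euler genus at most
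$g$. We prove that
\[
\chi_o(g)=\frac{2g}{\log_2 g-(3+o(1))\log_2\log_2 g}.
\]
The previous bounds were $\Omega(g/\log g)$ and $O(g\log g)$. The formula
extends to colored mixed graphs and to the pushable and signed chromatic
numbers. The reduction used in the proof also shows that the largest inversion
diameter of a triangle-free graph of Euler genus at most $g$ is
$(2+o(1))\sqrt g$.
\end{abstract}

\section{Introduction}

An \emph{oriented coloring} of an oriented graph is a proper vertex coloring
such that all arcs between any two color classes have the same direction. The
least possible number of colors is the \emph{oriented chromatic number};
see~\cite{Sop16} for a survey. The \emph{inversion} of a vertex set reverses
all arcs inside it, and the \emph{inversion diameter} $\diam(I(G))$ is the
least number of inversions that always suffices to pass from one orientation
of $G$ to another. Havet, H\"orsch and Rambaud~\cite{HHR24} showed that, on any
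class of graphs, these two parameters and the acyclic chromatic number are
either all bounded or all unbounded.

On the plane, acyclic $5$-colorings give the bound $80$ of Raspaud and
Sopena~\cite{RS94} for the oriented chromatic number and the bound $8$ of Wang
and Yang~\cite{WY26} for the inversion diameter. For other surfaces one asks
for an analogue of the Map Color Theorem. Let $\chi_o(g)$ be the maximum
oriented chromatic number of an oriented graph of Euler genus at most $g$.
Such graphs have acyclic chromatic number $O(g^{4/7})$~\cite{AMS96}, which
gives $\chi_o(g)\le 2^{O(g^{4/7})}$~\cite{KSZ97}. Aravind and
Subramanian~\cite{AS13} lowered the exponent to $g^{1/2+o(1)}$, and Bradshaw,
Clow and Xu~\cite{BCX} found the first polynomial bound, $O(g^{6400})$.
Clow~\cite{Clow24} then proved
\[
\Omega(g/\log g)\le\chi_o(g)\le O(g\log g),
\]
and these remained the best known bounds~\cite{Clow26}.

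Our main result determines the order of $\chi_o(g)$, its leading constant, and
the second term of its expansion.

\begin{theorem}\label{thm:main}
As $g\to\infty$,
\[
\chi_o(g)=\frac{2g}{\log_2 g-(3+o(1))\log_2\log_2 g}.
\]
\end{theorem}

The proof works for the colored mixed graphs of Ne\v set\v ril and
Raspaud~\cite{NR00}. In such a graph every ordered pair of adjacent vertices
has a type from a fixed set $\Sigma$; see Definition~\ref{def:sigma}. Oriented
graphs and $2$-edge-colored graphs are the two cases with $|\Sigma|=2$. Write
$\chi_\Sigma(g)$ for the corresponding maximum chromatic number.
Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:mixed}
Let $|\Sigma|=k\ge2$, and put $L=\log_k g$. There is a constant $C$ such that,
for all sufficiently large $g$,
\[
\frac{2g}{L-3\log_k L+11}\ \le\ \chi_\Sigma(g)\ \le\
\frac{2g}{L-3\log_k L-\log_k\log_k L-C}.
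\]
The lower bound holds on every surface of Euler genus $g$, orientable or not.
\end{theorem}

The coefficient $3$ has a simple explanation. Suppose that $N$ vertices are
told apart by their arcs to a few common neighbors. This takes $\log_2N$ arcs
at each vertex, and each arc costs $1/2$ in Euler genus. Hence $N$ is about
$2g/\log_2g$, and $\log_2N$ is about $\log_2g-\log_2\log_2g$. However, each
vertex then lies on about $\log_2g$ quadrilateral faces, whose diagonals can be
added at no cost. Paths formed by two diagonals distinguish the vertex from
$\Theta(\log^2g)$ others, and this saves a further $2\log_2\log_2g$ arcs. The
upper bound shows that no construction does essentially better.

The \emph{pushable chromatic number} of an oriented graph is the least
oriented chromatic number obtainable by reversing the arcs of an edge cut. The
\emph{signed chromatic number} of a $2$-edge-colored graph is defined likewise,
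by exchanging the two colors on a cut.

\begin{corollary}\label{cor:push}
The formula of Theorem~\ref{thm:main} also holds for the pushable chromatic
number and for the signed chromatic number.
\end{corollary}

For the upper bound we first reduce the graph to a core with at most $g$
vertices. This step adapts the planar constraint systems of Wang and
Yang~\cite{WY26}, which are in turn based on the strong degeneracy
of~\cite{HHR24}. It applies equally well to the inversion diameter, for which
the inequality $\diam(I(G))\le2\chi_a(G)-2$ of~\cite{WY26} gives only
$O(g^{4/7})$.

\begin{theorem}\label{thm:inv}
The maximum inversion diameter of a triangle-free graph of Euler genus at most
$g$ is $(2+o(1))\sqrt g$. Without the restriction on triangles, the maximum
lies between $(\sqrt6-o(1))\sqrt g$ and $(\sqrt{12}+o(1))\sqrt g$.
\end{theorem}

We do not determine the constant in the last statement, and our results say
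nothing new about surfaces of small genus. Table~\ref{tab:bounds} lists the
leading terms.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
parameter & earlier upper bound & value proved here\\
\hline
oriented chromatic number & $O(g\log g)$~\cite{Clow24} & $(2+o(1))g/\log_2g$\\
\hline
pushable chromatic number & $O(g\log g)$~\cite{Clow24} & $(2+o(1))g/\log_2g$\\
\hline
inversion diameter, girth $\ge4$ & $O(g^{4/7})$~\cite{AMS96,WY26} & $(2+o(1))\sqrt g$\\
\hline
\end{tabular}
\caption{Maximum values over graphs of Euler genus at most $g$.}
\label{tab:bounds}
\end{table}

Section~\ref{sec:prelim} contains the definitions and the results that we
quote. Section~\ref{sec:core} gives the reduction to a core.
Section~\ref{sec:oriented} proves Theorem~\ref{thm:mixed} and
Corollary~\ref{cor:push}, and Section~\ref{sec:inv} proves
Theorem~\ref{thm:inv}.

\paragraph{Notation.} Graphs are finite and simple, and $N(v)$ is the
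neighborhood of $v$. The sphere with $h$ handles has Euler genus $2h$, and the
sphere with $h$ crosscaps has Euler genus $h$. A graph has Euler genus at most
$g$ if it embeds in a surface of Euler genus at most $g$. Throughout, $g$ is
sufficiently large. Except in Section~\ref{sec:inv}, logarithms have base $k$,
implicit constants depend only on $k$, and
\[
L=\log g,\qquad\lambda=\log L.
\]

\section{Preliminaries}\label{sec:prelim}

We begin with two standard facts about embeddings; see~\cite{MT01}. Recall also
that taking minors does not increase the Euler genus.

\begin{lemma}\label{lem:euler}
An $n$-vertex graph of Euler genus at most $g$ has at most $3(n+g)$ edges. If
it is triangle-free, then it has at most $2(n+g)$ edges.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $G_1,\dots,G_m$ embed in orientable surfaces of Euler genus
$\gamma_1,\dots,\gamma_m$. Let $G$ arise from their disjoint union by $j$
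operations, each of which adds an edge or identifies two vertices. Then $G$
embeds in the orientable surface of Euler genus $\sum_i\gamma_i+2j$.
\end{lemma}

For the second lemma, take the connected sum, draw each new edge along a new
handle, and contract the edge if its ends are to be identified.

\begin{definition}[Ne\v set\v ril and Raspaud~\cite{NR00}]\label{def:sigma}
Let $\Sigma$ be a set of $k\ge2$ \emph{types} with an involution
$\sigma\mapsto\bar\sigma$. A \emph{$\Sigma$-graph} is a graph in which each
ordered pair $(u,v)$ of adjacent vertices has a type $\tau(u,v)\in\Sigma$, with
$\tau(v,u)=\overline{\tau(u,v)}$. A \emph{coloring} of a $\Sigma$-graph is a
proper vertex coloring in which $\tau(u,v)$ depends only on the color of $u$
and the color of $v$. We let $\chi_\Sigma(g)$ be the least $N$ such that every
$\Sigma$-graph of Euler genus at most $g$ has a coloring with at most $N$
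colors.
\end{definition}

Oriented colorings are obtained when $\Sigma$ consists of two types exchanged
by the involution. Two vertices $u,u'$ \emph{conflict} if they have a common
neighbor $z$ with $\tau(u,z)\ne\tau(u',z)$. Conflicting vertices receive
different colors in every coloring.

The next two theorems are needed only in Section~\ref{sec:inv}.

\begin{theorem}[Havet et al.~\cite{HHR24}]\label{thm:hhr}
Let $G$ be a graph.
\begin{enumerate}
\item We have $\diam(I(G))\le t$ if and only if, for every
$\pi:E(G)\to\F$, there is a map $f:V(G)\to\F^t$ with $f(u)\cdot f(v)=\pi(uv)$
for all $uv\in E(G)$.
\item For every vertex $v$, we have $\diam(I(G))\le\diam(I(G-v))+1$.
\item If $G$ has an edge, then $\diam(I(G))\le2\Delta(G)-1$.
\item For every $n\ge1$, we have $\diam(I(K_n))=n-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Arana et al.~\cite{ABBC}]\label{thm:arana}
If $G$ is triangle-free and has an edge, then
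$\diam(I(G))\le\Delta(G)+\log_2\Delta(G)$.
\end{theorem}

\section{Reduction to a Small Core}\label{sec:core}

A graph of Euler genus $g$ can have arbitrarily many vertices. We remove
vertices of small degree one at a time and keep track of the neighborhoods that
they leave behind. For $X\subseteq V(G)$, a \emph{trace} of $X$ is a set of at
least two vertices that equals $N(z)\cap X$ for some $z\notin X$. A set arising
from several vertices $z$ is counted once. Traces correspond to the constrain
vertices of~\cite{WY26}.

\begin{lemma}\label{lem:core}
Let $0<\varepsilon\le1$ and $c=\lceil18+18/\varepsilon\rceil$. Let $G$ be an
$n$-vertex graph of Euler genus at most $g$, and put
$q=\min\{n,\lceil\varepsilon g\rceil\}$. There is an ordering $v_1,\dots,v_n$
of $V(G)$ such that the sets $V_i=\{v_1,\dots,v_i\}$ satisfy the following.
\begin{enumerate}
\item[(a)] For $i\ge q$, each vertex outside $V_i$ has at most $c$ neighbors in
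$V_i$.
\item[(b)] For $i>q$, the vertex $v_i$ lies in at most $c$ traces of $V_i$.
\item[(c)] The sizes of the traces of $V_q$ sum to at most $24g$.
\end{enumerate}
\end{lemma}

The point is that Euler's formula bounds the total size of the traces of any
set $X$, however many vertices lie outside $X$.

\begin{proof}
Let $X\subseteq V(G)$, and for each trace of $X$ fix one vertex that defines it.
The traces of size $2$ are the edges of a simple graph on $X$ that is a minor
of $G$. By Lemma~\ref{lem:euler}, their sizes sum to at most $6(|X|+g)$.
Suppose that there are $m$ larger traces, of total size $s\ge3m$. The bipartite
subgraph between $X$ and their defining vertices gives $s\le2(|X|+m+g)$, so
$s\le6(|X|+g)$. Therefore
\begin{equation}\label{eq:traces}
\sum_{S\text{ a trace of }X}|S|\le12(|X|+g).
\end{equation}
The degrees in $G[X]$ sum to at most $6(|X|+g)$. Hence, if
$|X|\ge\varepsilon g$, some $v\in X$ has at most $c$ neighbors in $X$ and lies
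in at most $c$ traces of $X$.

Start with $V_n=V(G)$. For $i=n,n-1,\dots,q+1$, let $v_i$ be such a vertex for
$X=V_i$, and put $V_{i-1}=V_i\setminus\{v_i\}$. Order $V_q$ arbitrarily. This
gives (a) and (b), and (c) follows from \eqref{eq:traces} since $q\le g$.
\end{proof}

We call $V_q$ the \emph{core}. The removed vertices can be restored with very
few additional colors. As in~\cite{KSZ97,BCX,Clow24}, we choose the types at
these colors randomly.

\begin{lemma}\label{lem:extend}
Let $G$ be a $\Sigma$-graph of Euler genus at most $g$, ordered as in
Lemma~\ref{lem:core} with $\varepsilon=1$ and $c=36$. Suppose that $G[V_q]$ has
a coloring with $N$ colors that is injective on every trace of $V_q$. Then $G$
has a coloring with $N+O(\log g)$ colors.
\end{lemma}

\begin{proof}
We may assume $N\le g$. Introduce $s=\lceil C_0\log g\rceil$ new colors, where
$C_0$ is a large constant. For each pair $\{a,b\}$ of distinct colors, at least
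one of which is new, choose a type $\tau(b,a)$ uniformly and independently, and
let $\tau(a,b)=\overline{\tau(b,a)}$.

A \emph{request} consists of distinct colors $a_1,\dots,a_j$ and types
$\sigma_1,\dots,\sigma_j$, where $0\le j\le36$. An \emph{answer} is a new color
$b\notin\{a_1,\dots,a_j\}$ with $\tau(b,a_h)=\sigma_h$ for all $h$. The number
of answers to a fixed request is binomial, with mean at least
$\mu=(s-36)k^{-36}$. By Chernoff's inequality, it is less than $\mu/2$ with
probability at most $e^{-\mu/8}$. There are at most $(k(g+s)+1)^{36}$ requests.
So, for $C_0$ large enough, we can fix the types in such a way that every
request has more than $36^2$ answers.

We now color $v_{q+1},\dots,v_n$ in turn, keeping the coloring of $V_i$
injective on every trace of $V_i$. The vertex $v_i$ has at most $36$ neighbors
in $V_{i-1}$. If there are at least two, they form a trace of $V_{i-1}$, so
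their colors are distinct. These colors, with the types of the edges from
$v_i$, form a request. By (a) and (b), fewer than $36^2$ vertices share a trace
of $V_i$ with $v_i$. Give $v_i$ an answer that is not the color of any of them.

If $S$ is a trace of $V_i$, then $S\setminus\{v_i\}$ is a trace of $V_{i-1}$ or
a single vertex. Thus the invariant is preserved. At the end, every edge
between two old colors lies in the core, and every other edge has the type
chosen for its pair of colors. We have therefore colored $G$.
\end{proof}

\section{Oriented Chromatic Number and Euler Genus}\label{sec:oriented}

We prove the two inequalities of Theorem~\ref{thm:mixed} separately.

\subsection{The upper bound}

It remains to color the core while separating the pairs of vertices that lie in
a common trace.

\begin{proposition}\label{prop:core}
Let $\Gamma$ be a $\Sigma$-graph with at most $g$ vertices and Euler genus at
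most $g$, and let $F$ be a set of at most $432g$ pairs of its vertices. Put
\[
\ell=L-3\lambda-\log\lambda-14.
\]
Then $\Gamma$ has a coloring with at most $2g/\ell+O(g/L^2)$ colors in which
the two vertices of each pair in $F$ receive different colors.
\end{proposition}

We start with one color for each vertex and merge color classes. The vertices
of large degree, called hubs, keep their own colors. The vertices with few
neighbors among the hubs can be merged into large classes. Euler's formula
shows that only about $2g/L$ vertices remain, which already gives the leading
term. To obtain the second term, we merge these vertices in pairs for as long
as possible. The unpaired ones are then counted by a weighted form of the
argument of Hansel~\cite{Han64} and of Katona and Szemer\'edi~\cite{KS67}.

\medskip
\begin{proof}
Call a partition of $V(\Gamma)$ \emph{admissible} if it consists of the color
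classes of a coloring and no class contains a pair from $F$. The partition into
singletons is admissible.

All merges will follow one rule. Consider an admissible partition and a set $B$
of vertices whose classes are singletons. A vertex $v\notin B$ \emph{fits} a
map $\varphi:B\to\Sigma$ if $\tau(v,z)=\varphi(z)$ for every $z\in N(v)\cap B$.
Two distinct vertices outside $B$ are \emph{$B$-close} if they are adjacent,
form a pair in $F$, or both have a neighbor in one and the same class disjoint
from $B$.

\begin{quote}
\textbf{Merging rule.} Let $S$ be a set of vertices outside $B$ whose classes
are singletons. If they all fit the same map $\varphi$ and no two are
$B$-close, then making $S$ a single class keeps the partition admissible.
\end{quote}

Indeed, $S$ contains no edge and no pair from $F$. All edges from $S$ to a
vertex $z\in B$ have type $\varphi(z)$. Any other class is adjacent to at most
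one vertex of $S$, so the edges from $S$ to that class also have a single type.

\medskip
\textbf{Step 1.} We classify the vertices. Let $w(v)$ be the degree of $v$ plus
the number of pairs in $F$ that contain $v$. By Lemma~\ref{lem:euler}, $\Gamma$
has at most $6g$ edges, so
\begin{equation}\label{eq:weight}
\sum_vw(v)\le900g.
\end{equation}
Let $H=\{v:w(v)>L^2\}$ be the set of \emph{hubs}. Then $|H|=O(g/L^2)$. Put
$t_0=\lceil L-11\lambda\rceil$. A vertex outside $H$ is \emph{heavy} if it has
at least $t_0$ neighbors in $H$, and \emph{light} otherwise. Let $X$ be the set
of heavy vertices. The bipartite subgraph between $X$ and $H$ gives
$t_0|X|\le2(|X|+|H|+g)$, and hence
\begin{equation}\label{eq:heavy}
|X|\le(2+o(1))\,g/L.
\end{equation}

In Steps 2 and 3 we partition $X$ into at most $2g/\ell+O(g/L^2)$ classes of
size at most $2$, leaving all other classes as singletons. If $|X|\le2g/L$, no
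merging is needed for this. We therefore assume $|X|>2g/L$ in these two steps.

\medskip
\textbf{Step 2.} We set aside the vertices with many heavy neighbors. Put
$D=L\lambda$, and let $M$ be the set of vertices outside $H$ with at least $D$
neighbors in $X$. Then $|M|\le12g/D=O(g/L)$. We claim that
\begin{equation}\label{eq:middle}
|X\cap M|=O(g/L^2).
\end{equation}

Form $M'\subseteq X\cap M$ by including each vertex independently with
probability $1/2$. Consider the bipartite subgraph between $X\setminus M'$ and
$H\cup M'$. Each vertex of $X\setminus M'$ has at least $t_0$ edges to $H$.
For $z\in X\cap M$ and $u\in N(z)\cap X$, the event that $z\in M'$ and
$u\notin M'$ has probability at least $1/4$. Taking the expected number of
edges and applying Lemma~\ref{lem:euler}, we get
\[
t_0\Bigl(|X|-\tfrac12|X\cap M|\Bigr)+\frac D4|X\cap M|\le2(|X|+|H|+g).
\]
Since $D/4-t_0/2\ge D/8$ and $|X|>2g/L$, it follows that
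\[
\frac D8|X\cap M|\le2g+2|H|-(t_0-2)\frac{2g}L=O\Bigl(\frac{g\lambda}L\Bigr).
\]
This proves \eqref{eq:middle}.

\medskip
\textbf{Step 3.} We color the remaining heavy vertices. Put $Y=X\setminus M$
and $B=H\cup M$. As long as two singleton classes in $Y$ can be merged
admissibly, merge them. Let $U$ be the set of vertices of $Y$ left unpaired,
and let $N_Y=(|Y|+|U|)/2$ be the number of classes in $Y$. If $|U|\le g/(2L)$,
then \eqref{eq:heavy} gives $N_Y\le2g/L\le2g/\ell$. Suppose now that
$|U|>g/(2L)$.

A class disjoint from $B$ has at most two vertices, and each of them has fewer
than $D$ neighbors in $X$. Thus a vertex $u\in U$ is $B$-close to at most
$w(u)+2Dw(u)\le3Dw(u)$ vertices of $U$. For $\varphi:B\to\Sigma$, let
$U_\varphi$ be the set of vertices of $U$ that fit $\varphi$. No further merge
is possible, so the merging rule shows that any two vertices of $U_\varphi$ are
$B$-close. As $w(u)\ge1$, we have $|U_\varphi|\le4Dw(u)$ for every
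$u\in U_\varphi$. Consequently,
\[
\sum_{u\in U_\varphi}\frac1{4Dw(u)}\le1.
\]
Write $b(u)=|N(u)\cap B|$. A uniformly random map $\varphi$ is fitted by $u$
with probability $k^{-b(u)}$. Averaging over $\varphi$ gives
\begin{equation}\label{eq:hansel}
\sum_{u\in U}\frac{k^{-b(u)}}{4Dw(u)}\le1.
\end{equation}
By the inequality of arithmetic and geometric means, the geometric mean of the
terms in \eqref{eq:hansel} is at most $1/|U|$. By \eqref{eq:weight}, the
geometric mean of the numbers $w(u)$, for $u\in U$, is at most $900g/|U|$.
Taking logarithms, we obtain
\[
\begin{aligned}
\frac1{|U|}\sum_{u\in U}b(u)
&\ge\log|U|-\log(4D)-\log\frac{900g}{|U|}\\
&\ge(L-\lambda-\log2)-(\lambda+\log\lambda+\log4)-(\lambda+\log1800)\\
&\ge\ell.
\end{aligned}
\]
Each class of size $2$ in $Y$ sends at least $2t_0\ge\ell$ edges to $B$. Hence
the bipartite subgraph between $Y$ and $B$ has at least $\ell N_Y$ edges, and
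Lemma~\ref{lem:euler} yields
\[
\ell N_Y\le2(|Y|+|B|+g)=2g+O(g/L).
\]
So $N_Y\le2g/\ell+O(g/L^2)$ in both cases. Together with \eqref{eq:middle},
this gives the required partition of $X$.

\medskip
\textbf{Step 4.} We color the light vertices. Put $s=\lceil L^2\rceil$. We
repeatedly create classes of $s$ light vertices, so that every class has at
most $s$ vertices at all times and the hubs remain singletons. Let $R$ be the
set of light vertices whose classes are still singletons, and suppose that
$|R|\ge g/L^2$.

A light vertex has fewer than $L-11\lambda$ neighbors in $H$. It therefore fits
a uniformly random map $H\to\Sigma$ with probability at least $L^{11}/g$. Hence
some map is fitted by at least $L^9$ vertices of $R$. All vertices outside $H$
satisfy $w(v)\le L^2$, so each of them is $H$-close to at most
\[
L^2+L^2\cdot s\cdot L^2\le3L^6-1
\]
others. Since $L^9/(3L^6)\ge s$, we can greedily select $s$ vertices of $R$
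that fit the same map and of which no two are $H$-close. We merge them by the
merging rule.

The process stops when $|R|<g/L^2$, and it creates at most $g/s\le g/L^2$
classes. Thus the hubs and the light vertices together use $O(g/L^2)$ colors,
and the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mixed}]
Let $G$ be a $\Sigma$-graph of Euler genus at most $g$, and apply
Lemma~\ref{lem:core} with $\varepsilon=1$. Let $F$ be the set of pairs
contained in a trace of $V_q$. Each trace has at most $36$ vertices, so (c)
gives $|F|\le18\cdot24g=432g$. By Proposition~\ref{prop:core} and
Lemma~\ref{lem:extend}, $G$ has a coloring with $2g/\ell+O(g/L^2)$ colors. For
a large enough constant $C'$, this number is at most $2g/(\ell-C')$.
\end{proof}

\subsection{The lower bound}

We construct a large set of pairwise conflicting vertices. Most pairs will
conflict through a few hubs, as in the sparse oriented cliques
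of~\cite{FHPZ98,KLSS99}. The remaining pairs will conflict through diagonals
drawn in the faces of a quadrangular embedding of a complete bipartite graph.
Such embeddings go back to Ringel; see~\cite{MT01}. The next lemma gives one in
which the diagonals can be prescribed.

\begin{lemma}\label{lem:block}
Let $p$ be a prime, let $t\ge3$, and let $a_1,\dots,a_t$ be distinct elements
of $\mathbb Z_p$. Consider the graph with \emph{hubs} $h_1,\dots,h_t$ and
\emph{leaves} $\mathbb Z_p\times\{0,1\}$, in which every hub is adjacent to
every leaf, and $(x,0)$ is adjacent to $(x+a_i,1)$ for all $x$ and $i$. This
graph embeds in the orientable surface of Euler genus $(t-2)(p-1)$.
\end{lemma}

\begin{proof}
Read indices modulo $t$. For each $i$ and each $x\in\mathbb Z_p$, attach a disk
to the directed $4$-cycle
\[
h_i\to(x,0)\to h_{i+1}\to(x+a_i,1)\to h_i.
\]
An edge between $h_i$ and a leaf lies on one disk of index $i$ and one of index
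$i-1$, and the two disks traverse it in opposite directions. The disks at a
leaf form a single cycle, passing through the edges to $h_1,\dots,h_t$ in
order. The disks at $h_i$ pair up the leaves by the two matchings
$(x,0)\leftrightarrow(x+a_{i-1},1)$ and $(x,0)\leftrightarrow(x+a_i,1)$. The
union of these matchings is a single cycle, because $a_i-a_{i-1}$ generates
$\mathbb Z_p$.

We have thus built a connected orientable closed surface with $2p+t$ vertices,
$2pt$ edges and $pt$ faces. Its Euler genus is
\[
2-(2p+t)+2pt-pt=(t-2)(p-1).
\]
Finally, draw the edge between $(x,0)$ and $(x+a_i,1)$ inside the disk
belonging to $i$ and $x$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mixed}]
Put $t=\lceil L-3\lambda\rceil+9$ and $r=\lfloor t/2\rfloor$. By Bertrand's
postulate, there is a prime $p$ with $r^2<p\le2r^2$. Define subsets of
$\mathbb Z_p$ by
\[
A=\{1,\dots,r\},\qquad A'=\{0,-r,-2r,\dots,-(r-1)r\}.
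\]
The differences $a-a'$, with $a\in A$ and $a'\in A'$, are exactly the residues
$1,\dots,r^2$. Hence $A$ and $A'$ are disjoint, and of any two opposite nonzero
residues at least one is such a difference.

Since $2r\le t\le p$, we can choose distinct $a_1,\dots,a_t\in\mathbb Z_p$ that
include all of $A\cup A'$. Take the graph of Lemma~\ref{lem:block}. Fix
distinct types $\alpha,\beta\in\Sigma$, and let the type from $(x,0)$ to
$(x+a_i,1)$ be $\alpha$ if $a_i\in A$, and $\beta$ otherwise. Call this graph a
\emph{block}, and call $\mathbb Z_p\times\{0\}$ and $\mathbb Z_p\times\{1\}$
its \emph{sides}.

Any two leaves on the same side conflict. Indeed, we may name their first
coordinates $x$ and $y$ so that $y-x=a-a'$ with $a\in A$ and $a'\in A'$. Then
$(x,0)$ and $(y,0)$ have the common neighbor $(x+a,1)=(y+a',1)$, which they
reach with types $\alpha$ and $\beta$. Similarly, $(x,1)$ and $(y,1)$ have the
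common neighbor $(x-a',0)=(y-a,0)$, which they reach with types $\bar\beta$ and
$\bar\alpha$.

Let $m=\lfloor(g-1)/(tp)\rfloor$. Form $G$ from $m$ disjoint blocks by
identifying, for each $i$, all copies of $h_i$. By Lemmas~\ref{lem:glue}
and~\ref{lem:block}, $G$ embeds in an orientable surface of Euler genus at most
\[
m\bigl((t-2)(p-1)+2t\bigr)\le mtp\le g-1.
\]
Adding handles or crosscaps, we see that $G$ embeds in every surface of Euler
genus $g$.

It remains to assign types to the edges at the hubs. We have $t\ge L/2$ and
$r\ge L/6$, so $tp\ge L^3/72$ and
\[
2m\le\frac{144g}{L^3}\le k^8\cdot k^{L-3\lambda}\le k^{t-1}.
\]
We can therefore give the $2m$ sides distinct words
$(\sigma_1,\dots,\sigma_t)\in\Sigma^t$, all with $\sigma_1=\alpha$. For a leaf
$v$ on a side with this word, set $\tau(v,h_i)=\sigma_i$. Two leaves on
different sides now conflict through a hub. Thus all leaves of $G$ conflict
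pairwise, and their number is
\[
2mp\ge\frac{2(g-1)}t-2p\ge\frac{2g}{t+1}\ge\frac{2g}{L-3\lambda+11}.
\]
This completes the proof of Theorem~\ref{thm:mixed}, and hence of
Theorem~\ref{thm:main}.
\end{proof}

The choice $\sigma_1=\alpha$ makes the same graph extremal when changes along
cuts are allowed.

\medskip
\begin{proof}[Proof of Corollary~\ref{cor:push}]
Here $k=2$. The upper bound follows from Theorem~\ref{thm:mixed} by using the
empty cut. For the lower bound, take the graph $G$ above and exchange the two
types on the edges of any cut. Two leaves separated by the cut now conflict
through $h_1$. If two leaves are not separated, then their edges to any common
neighbor are either both changed or both unchanged, so they still conflict.
Hence all leaves again need different colors.
\end{proof}

\section{Inversion Diameter and Euler Genus}\label{sec:inv}

We now apply Lemma~\ref{lem:core} to inversions. Linear independence on the
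traces takes the place of injectivity, and the extension step is the strong
degeneracy argument of~\cite{HHR24}.

\begin{lemma}\label{lem:invcore}
In the setting of Lemma~\ref{lem:core},
\[
\diam(I(G))\le\diam(I(G[V_q]))+\lceil c\log_2(g+1)\rceil+3c.
\]
\end{lemma}

\begin{proof}
Put $s=\lceil c\log_2(g+1)\rceil+3c$ and $d=\diam(I(G[V_q]))$, and fix
$\pi:E(G)\to\F$. Choose vectors $a(v)\in\F^s$, for $v\in V_q$, such that any
$c$ or fewer of them are linearly independent. This can be done greedily,
because at each step at most $(g+1)^{c-1}<2^s$ vectors are sums of at most
$c-1$ earlier ones. Apply Theorem~\ref{thm:hhr}(1) to $G[V_q]$ with the
labeling $\pi(uv)+a(u)\cdot a(v)$, and append $a(v)$ to the resulting vector of
$v$. This gives $f:V_q\to\F^{d+s}$ with $f(u)\cdot f(v)=\pi(uv)$ on all edges
of the core.

We extend $f$ along the ordering, maintaining that for every $z\notin V_i$ the
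vectors on $N(z)\cap V_i$ are linearly independent. By (a), this holds for
$i=q$. For $i>q$, the edges from $v_i$ to $V_{i-1}$ impose at most $c$
independent linear equations on $f(v_i)$, which have at least
$2^{s-c}\ge2^{2c}$ solutions. We must avoid the zero vector and, for each trace
$S$ of $V_i$ containing $v_i$, the span of $f(S\setminus\{v_i\})$. By (a) and
(b), this excludes at most $1+c2^{c-1}<2^{2c}$ vectors. So $f$ extends to all
of $G$, and Theorem~\ref{thm:hhr}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $G$ have Euler genus at most $g$, fix $\varepsilon\in(0,1]$, and let
$\Gamma=G[V_q]$ be the core. Suppose that $\Gamma$ has $m$ edges and inversion
diameter $d$. By Lemma~\ref{lem:invcore},
$\diam(I(G))\le d+O_\varepsilon(\log g)$.

Put $\Gamma_0=\Gamma$, and obtain $\Gamma_{i+1}$ by deleting a vertex of
maximum degree from $\Gamma_i$. By Theorem~\ref{thm:hhr}(2),
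$\diam(I(\Gamma_i))\ge d-i$. Moreover, $m\ge\sum_{i<d}\Delta(\Gamma_i)$.

Theorem~\ref{thm:hhr}(3) gives $\Delta(\Gamma_i)\ge(d-i)/2$ for $i<d$. Hence
$d\le2\sqrt m$, where $m\le3(1+\varepsilon)g+3$ by Lemma~\ref{lem:euler}. If
$G$ is triangle-free, Theorem~\ref{thm:arana} gives
$\Delta(\Gamma_i)\ge d-i-\log_2g$ instead. Hence $d\le\sqrt{2m}+\log_2g$, where
now $m\le2(1+\varepsilon)g+2$. Since $\varepsilon$ is arbitrary, both upper
bounds follow.

For the lower bounds, recall that $K_n$ embeds in an orientable surface of
Euler genus $n^2/6+O(n)$, and $K_{s,s}$ in one of Euler genus at most
$s^2/2+2$; see~\cite{MT01}. The first fact and Theorem~\ref{thm:hhr}(4) give
the bound $(\sqrt6-o(1))\sqrt g$.

In the triangle-free case, consider the bipartite graph with vertices
$x_1,\dots,x_d$ and $y_1,\dots,y_d$ and with edges $x_iy_j$ for $i\le j$. Let
$\pi(x_iy_j)=1$ exactly when $i=j$. For any map $f$ as in
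Theorem~\ref{thm:hhr}(1), the matrix $(f(x_i)\cdot f(y_j))$ is triangular with
unit diagonal. So the inversion diameter is at least $d$.

To bound the genus, put $s=\lceil\sqrt d\,\rceil$ and split $\{1,\dots,d\}$
into at most $s$ intervals of length at most $s$. The edges $x_iy_j$ with $i$
and $j$ in different intervals form at most $s^2/2$ subgraphs of copies of
$K_{s,s}$. There are at most $s^3$ other edges, and at most $s^3$
identifications assemble the pieces. By Lemma~\ref{lem:glue}, the Euler genus
is at most
\[
s^4/4+O(s^3)=d^2/4+O(d^{3/2}).
\]
We may thus take $d=(2-o(1))\sqrt g$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMS96} N.~Alon, B.~Mohar and D.~P.~Sanders, On acyclic colorings of
graphs on surfaces, \emph{Israel J. Math.} 94 (1996), 273--283.

\bibitem{ABBC} C.~Arana, T.~Bellitto, H.~Buffi\`ere, Q.~Chuet, T.~Pierron and
A.~Reinald, Inversion diameter and $2$-edge-colored homomorphisms,
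arXiv:2602.24171, 2026.

\bibitem{AS13} N.~R.~Aravind and C.~R.~Subramanian, Forbidden subgraph
colorings and the oriented chromatic number, \emph{European J. Combin.} 34
(2013), 620--631.

\bibitem{BCX} P.~Bradshaw, A.~Clow and J.~Xu, Injective edge colorings of
degenerate graphs and the oriented chromatic number, \emph{European J.
Combin.}, 2025.

\bibitem{Clow24} A.~Clow, On oriented colourings of graphs on surfaces,
preprint, 2024.

\bibitem{Clow26} A.~Clow, MAD phase transitions in the oriented chromatic
number, arXiv:2607.22915, 2026.

\bibitem{FHPZ98} Z.~F\"uredi, P.~Horak, C.~M.~Pareek and X.~Zhu, Minimal
oriented graphs of diameter 2, \emph{Graphs Combin.} 14 (1998), 345--350.

\bibitem{Han64} G.~Hansel, Nombre minimal de contacts de fermeture
n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$
variables, \emph{C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.

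\bibitem{HHR24} F.~Havet, F.~H\"orsch and C.~Rambaud, Diameter of the inversion
graph, arXiv:2405.04119, 2024.

\bibitem{KS67} G.~Katona and E.~Szemer\'edi, On a problem of graph theory,
\emph{Studia Sci. Math. Hungar.} 2 (1967), 23--28.

\bibitem{KLSS99} A.~V.~Kostochka, T.~\L uczak, G.~Simonyi and \'E.~Sopena, On
the minimum number of edges giving maximum oriented chromatic number,
\emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 49 (1999), 179--182.

\bibitem{KSZ97} A.~V.~Kostochka, \'E.~Sopena and X.~Zhu, Acyclic and oriented
chromatic numbers of graphs, \emph{J. Graph Theory} 24 (1997), 331--340.

\bibitem{MT01} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns
Hopkins University Press, 2001.

\bibitem{NR00} J.~Ne\v set\v ril and A.~Raspaud, Colored homomorphisms of
colored mixed graphs, \emph{J. Combin. Theory Ser. B} 80 (2000), 147--155.

\bibitem{RS94} A.~Raspaud and \'E.~Sopena, Good and semi-strong colorings of
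oriented planar graphs, \emph{Inform. Process. Lett.} 51 (1994), 171--174.

\bibitem{Sop16} \'E.~Sopena, Homomorphisms and colourings of oriented graphs:
an updated survey, \emph{Discrete Math.} 339 (2016), 1993--2005.

\bibitem{WY26} Y.~Wang and Y.~Yang, Inversion diameter of planar graphs,
arXiv:2608.18942, 2026.

\end{thebibliography}

\end{document}
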